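\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{qst}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Cal}{\mathcal{C}al}
\newcommand{\pt}{\mathbin{\widehat{\otimes}_\pi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Every $C(K)$ is a Calkin algebra modulo its radical}
\author{Claude}
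\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Hausdorff space $K$ we construct, in ZFC, a Banach space $X$ with the Schur property such that the quotient of the Calkin algebra of $X$ by its Jacobson radical is isomorphic, as a Banach algebra, to $C(K)$. Consequently, every compact Hausdorff space is the maximal ideal space of the algebra of all operators on some Banach space. The algebra $C(K)$ may be replaced by any residually finite dimensional unital $C^*$-algebra and, if the weak Calkin algebra is used, by any unital $C^*$-algebra. No restriction on density is needed.
\end{abstract}

\maketitle

\section*{Introduction}

For a complex Banach space $X$ let $\LL(X)$, $\KK(X)$ and $\WW(X)$ denote the bounded, the compact and the weakly compact operators on $X$. The quotient $\Cal(X)=\LL(X)/\KK(X)$ is the Calkin algebra of $X$, and $\LL(X)/\WW(X)$ is the weak Calkin algebra. Whether an operator is Fredholm depends only on its class in the semisimple algebra $\Cal(X)/\rad\Cal(X)$, which is the quotient of $\LL(X)$ by Kleinecke's ideal of inessential operators \cite{Kl}.

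The study of prescribed Calkin algebras began with the space of S. A. Argyros and R. G. Haydon \cite{AH}, whose Calkin algebra is one dimensional. P. Motakis, D. Puglisi and D. Zisimopoulou \cite{MPZ} realized $C(K)$ for all countable compact metric spaces $K$, and asked which compact spaces can occur. Motakis \cite{M} then obtained all compact metric spaces. Recently R. Liu and J. Shen \cite{LS} realized the bounded inverse limits of sequences of finite dimensional Banach algebras with metric quotient bonding maps, among them $C(\beta\N)$. All these Banach spaces are separable, which forces the weight of $K$ to be at most the continuum. There are also obstructions. B. Horv\'ath and T. Kania \cite{HK} found $C^*$-algebras of density continuum that are not Calkin algebras of separable spaces, and A. Acuaviva and P. Acuaviva \cite{AA} found a unital Banach algebra that is not a Calkin algebra at all. As for weak Calkin algebras, P. Koszmider \cite{K} and G. Plebanek \cite{P} constructed particular compact spaces $K$ such that $C(K)$ is its own weak Calkin algebra. Under GCH there are such spaces of arbitrarily large weight \cite{KSS}.

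We show that, up to the radical, the answer to the question from \cite{MPZ} is that every compact space occurs.

\begin{thm}\label{A}
Let $K$ be a non-empty compact Hausdorff space. There exist a Banach space $X$ with the Schur property and a norm-one homomorphism $\Phi$ from $\LL(X)$ onto $C(K)$ with the following properties.
\begin{itemize}
\item[(i)] The kernel of $\Phi$ is the ideal of inessential operators. That is, $\Cal(X)/\rad\Cal(X)$ is isomorphic, as a Banach algebra, to $C(K)$.
\item[(ii)] The essential spectrum of each $T\in\LL(X)$ is the range of the function $\Phi(T)$.
\item[(iii)] The space of maximal ideals of $\LL(X)$, with the hull-kernel topology, is homeomorphic to $K$.
\end{itemize}
\end{thm}

This follows from a more general result. A $C^*$-algebra is residually finite dimensional (RFD) if its finite dimensional representations separate its points.

\begin{thm}\label{B}
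Let $A$ be a unital $C^*$-algebra. There exist a Banach space $X_A$ and a closed unital subalgebra $\B$ of $\LL(X_A)$ such that
\[\LL(X_A)=\B\oplus\WW(X_A)\]
and $\B/\rad\B$ is isomorphic, as a Banach algebra, to $A$. If $A$ is RFD, then $X_A$ can be chosen with the Schur property, and then $\Cal(X_A)$ is isometrically isomorphic to $\B$.
\end{thm}

Our spaces are non-separable and the radical of $\B$ is not zero. Thus we do not obtain $C(K)$ itself as a Calkin algebra, and the theorems of \cite{M} and \cite{LS} are not special cases of ours.

The radical plays an active part in the proof. We replace each self-adjoint contraction $g\in A$ by $g+x_g$, where $x_g$ is a weighted shift that is large when the letter $g$ is used for the first time and small once $g$ has been used often. The second feature makes the perturbation radical. The first allows us to approximate all the modules involved by ``narrow'' ones, to which Grothendieck's theorem applies. The space $X_A$ is then glued from such modules along well founded trees.

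Several ingredients are borrowed. The gluing is by the admissible pushouts of J. Bourgain and G. Pisier \cite{BP}, which J. L\'opez-Abad \cite{L} adapted to non-separable spaces. The trees are used as in Bourgain's ordinal index \cite{B}. The diagonalization over almost disjoint ``traps'' is a simple form of Shelah's black box, familiar from the realization of endomorphism rings \cite{CG}. The modules are suggested by the triangular matrices of the noncommutative differential calculus of Fox and Taylor.

There are five sections. In the first we define the algebra $\B$ and prove the approximation result. The second contains the definition of $X_A$ and its Schur property. In the third we show that every operator on $X_A$ is a weakly compact perturbation of an element of $\B$. Theorem \ref{B} is deduced in the fourth section, and Theorem \ref{A} in the fifth.

\section{Preliminaries}

We write $B_X$ for the closed unit ball of $X$. We freely use the theorems of Eberlein--\v Smulian and Krein, James' theorem that $c_0$ is not distortable, and Grothendieck's observation that a set lying, for every $\e>0$, within $\e$ of a weakly compact set is relatively weakly compact. Let $\Delta=\{-1,1\}^{\N}$ and let $r_k\in C(\Delta)$ be the coordinate functions, which are equivalent to the basis of $\ell_1$. We also need the following facts; for the first two see \cite{AK,DJT}.
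\begin{itemize}
\item[(F1)] If $X$ does not contain $c_0$, then every operator $c_0\to X$ is compact and every operator $C(\Delta)\to X$ is weakly compact.
\item[(F2)] Operators from $\ell_1$ to a Hilbert space are $2$-summing, and $2$-summing operators extend to every larger space. Hence there is $C_0$ such that for each sequence $(h_k)$ in the unit ball of a Hilbert space, the map $r_k\mapsto h_k$ extends to an operator on $C(\Delta)$ of norm at most $C_0$.
\item[(F3)] There is a separable infinite dimensional $\LL_\infty$-space $V$ with the Schur property \cite{BD}. Hence there are a constant $C_1$ and finite dimensional subspaces $V_1\subsetneq V_2\subsetneq\cdots$ of $V$ such that an operator into $V_n$ extends to any larger domain, with values in $V_n$ and with norm multiplied by at most $C_1$.
\end{itemize}
We fix $\eta=\min\{1/100,1/(2C_1)\}$.

We also fix a unital $C^*$-algebra $A$ and denote by $\Gamma$ the set of its self-adjoint contractions. A \emph{representation} is a Hilbert space with a unital $*$-representation of $A$. Let $\HH$ be a set of representations that separates the points of $A$ and is closed under finite Hilbert sums. If $A$ is RFD, we take all members of $\HH$ finite dimensional. A \emph{fibre} is a finite, possibly empty, $\ell_\infty$-sum of members of $\HH$.

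\subsection{Almost central operators of finite rank}
The first lemma is a uniform version of the usual construction of quasicentral approximate units (cf. \cite{Ar}).

\begin{lemma}\label{theta}
For all $r\in\N$ and $\e>0$ there is $n\in\N$ with the following property. Let $L$ be the $\ell_\infty$-sum of any family $(H_i)_{i\in I}$ of representations, let $\Gamma_0\subset\Gamma$ have at most $r$ elements, and let $F\subset L$ be a subspace of dimension at most $r$. Then there is $\Theta\in\LL(L)$ such that:
\begin{itemize}
\item[(i)] $\|\Theta\|\le2$, $\Theta$ is the identity on $F$, and $\|g\Theta-\Theta g\|\le\e$ for $g\in\Gamma_0$;
\item[(ii)] $\Theta$ has rank at most $n$ and depends on at most $n$ coordinates;
\item[(iii)] $I$ has a finite partition on each part of which every $\Theta z$ agrees with some vector of $\spn AF$.
\end{itemize}
\end{lemma}

\begin{proof}
We may fix $p=|\Gamma_0|$ and $q=\dim F$. Take an integer $l>4/\e$ and a small $\e'>0$. By a \emph{system} we mean a Hilbert space with $p$ self-adjoint contractions and $q$ vectors $f_1,\dots,f_q$ in its unit ball. Let $U$ be the Hilbert space with an orthonormal basis indexed by the pairs $(w,j)$, where $w$ is a word of length at most $l+1$ in $p$ letters and $j\le q$. A system defines an operator $J$ on $U$ by $(w,j)\mapsto wf_j$. The Gram matrices $J^*J$ of all systems form a compact set, since an ultraproduct of systems is a system.

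Given a system, let $P_k$ be the orthogonal projection onto $\spn\{wf_j:|w|\le k,\ j\le q\}$ and let $\Theta_0=l^{-1}\sum_{k=0}^{l-1}P_k$. This contraction fixes each $f_j$. Each of the given contractions $g$ is tridiagonal with respect to the differences of the $P_k$, so $\|g\Theta_0-\Theta_0g\|\le2/l$. Write $\Theta_0=JCJ^*$, where the matrix $C$ is supported on words of length at most $l$.

For two further systems, with operators $J_1$ and $J_2$, consider $J_1CJ_2^*$. Its norm, the norms of its commutators with the $p$ contractions, and the distances between the images of the vectors of the second system and the corresponding vectors of the first, are continuous functions of the two Gram matrices. Indeed, the commutators have the form $J_1C'J_2^*$ with $C'$ fixed, and $\|J_1C'J_2^*\|=\|(J_1^*J_1)^{1/2}C'(J_2^*J_2)^{1/2}\|$. The distances are $\|J_1(CJ_2^*J_2-1)(\es,j)\|$. So these quantities are at most $1+\e'$, $2/l+\e'$ and $\e'$, respectively, whenever both Gram matrices lie in a suitable neighbourhood of $J^*J$. Finitely many such neighbourhoods cover all Gram matrices.

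Now let $f_1,\dots,f_q$ be an Auerbach basis of $F$. Each $i\in I$ gives a system, with operator $J_i$. Partition $I$ according to the finite cover. In each part choose a point $i_0$ and set $(\Theta'z)(i)=J_iCJ_{i_0}^*z(i_0)$ on that part, where $C$ is the corresponding matrix. Then $\|\Theta'f_j-f_j\|\le\e'$. Hence the vectors $\Theta'f_j$ have biorthogonal functionals $f_j^*\in L^*$ of norm at most $2$. If $\e'$ is small enough in terms of $r$ and $\e$, then
\[\Theta z=\Theta'z+\sum_jf_j^*(\Theta'z)(f_j-\Theta'f_j)\]
has the required properties.
\end{proof}

\subsection{Models and the algebra $\B$}
From now on $u,v$ denote finite words in the alphabet $\Gamma$. We write $|u|$ for the length of $u$ and $|u|_g$ for the number of occurrences of $g$ in $u$.

\begin{definition}
A \emph{model} of depth at most $m$ is an $\ell_1$-sum $N=(\bigoplus_uN_u)_1$ of fibres, with $N_u=0$ for $|u|>m$, together with linear operators $x_g$, $g\in\Gamma$, such that
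\begin{equation}\label{damp}
x_g(N_u)\subset N_{gu}\quad\text{and}\quad\|x_g|_{N_u}\|\le\frac{20}{1+|u|_g}.
\end{equation}
We put $\tau_g=g+x_g$. A \emph{morphism} between models is a bounded operator intertwining the operators $\tau_g$. A \emph{root vector} is an element of $B_{N_\es}$.
\end{definition}

Morphisms need not respect the action of $A$ or the decomposition into fibres. Every fibre is a model of depth zero. For a word $v$, the subspace $N^v=\bigoplus_uN_{uv}$ is a model with $(N^v)_u=N_{uv}$, and its inclusion into $N$ is a morphism. The truncation $N^{\le l}=\bigoplus_{|u|\le l}N_u$ is a model, and the restriction $z\mapsto z^{\le l}$ is a morphism. The \emph{join} of finitely many models is obtained by taking, for each $u$, the $\ell_\infty$-sum of their fibres. Its coordinate maps are morphisms.

\begin{definition}
Let $\B$ be the Banach algebra of all families $y=(y_N)$, indexed by the set of all models, such that $y_N\in\LL(N)$, $\|y\|=\sup_N\|y_N\|<\infty$, and $\varphi y_N=y_{N'}\varphi$ for every morphism $\varphi:N\to N'$. Define $\sigma(y)=(y_H)_{H\in\HH}$.
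\end{definition}

We regard $A$ as a closed subalgebra of the $\ell_\infty$-sum of the algebras $\LL(H)$, $H\in\HH$. Observe that $\tau_g\in\B$, $\|\tau_g\|\le21$ and $\sigma(\tau_g)=g$.

\begin{proposition}\label{algebra}
The map $\sigma$ is a norm-one homomorphism from $\B$ onto $A$, and $\ker\sigma=\rad\B$.
\end{proposition}

\begin{proof}
Fix $y\in\B$ and put $a=\sigma(y)$. On a fibre, viewed as a model, $y$ acts coordinatewise by $a$. Let $c_u$ be the supremum of $\|(y\xi)_u\|$ over all root vectors $\xi$ of all models. Joining finitely many models, one for each of finitely many words, shows that
\[\sum_uc_u\le\|y\|.\]

We first prove that $a\in A$. Let $\Theta:L_0\to L_1$ be an operator between fibres and put $D_g=g\Theta-\Theta g$. Form the model $N$ of depth one with $N_\es=L_0$, $N_g=L_1$ and $x_g=D_g/\|D_g\|$, where $0/0=0$. The map $N\to L_1$ that equals $\Theta$ on $N_\es$ and $\|D_g\|$ times the identity on $N_g$ is a morphism. Since it commutes with $y$,
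\begin{equation}\label{comm}
\|a\Theta-\Theta a\|\le\sum_{g\in\Gamma}c_g\|g\Theta-\Theta g\|.
\end{equation}
Given $\e>0$, choose a finite $\Gamma_0$ with $\sum_{g\notin\Gamma_0}c_g\le\e$. Let $I$ be the set of pairs $(H,\xi)$ with $H\in\HH$ and $\xi\in H$ a unit vector. Apply Lemma \ref{theta} with $F$ spanned by $f=(\xi)_{(H,\xi)\in I}$. By (ii), inequality \eqref{comm} applies to each coordinate of $\Theta$. Hence $\|af-\Theta af\|\le\e'$, where $\e'=(\|y\|+4)\e$. By (iii), there are $a_1,\dots,a_n\in A$ such that
\[\min_{j\le n}\|(a-a_j)\xi\|\le\e'\quad\text{for all }(H,\xi)\in I.\]
The set of all points $(\|(a-a_j)\xi\|^2)_{j\le n}$ is convex, because $\HH$ is closed under Hilbert sums. Separating it from $(\e'^2,\infty)^n$ gives convex coefficients $s_j$ with $\sum_js_j\|(a-a_j)\xi\|^2\le\e'^2$ for all $(H,\xi)\in I$. Thus $\|a-\sum_js_ja_j\|\le\e'$. We conclude that $a\in A$, and so $\sigma(\B)=A$.

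Suppose now that $a=0$, so that $c_\es=0$. In the model $N^v$, multiply $x_g|_{N_{uv}}$ by $(1+|uv|_g)/(1+|u|_g)$. The result is again a model. Multiplication of each $N_{uv}$ by $b(u,v)=\prod_g\binom{|uv|_g}{|u|_g}$ is a morphism from $N^v$ to this new model. It follows that for $\xi\in N_v$ we have $y\xi\in N^v$ and
\[\|(y\xi)_{uv}\|\le\frac{c_u}{b(u,v)}\|\xi\|.\]
Iteration gives
\[\|y^n\|\le\sum_{u_1,\dots,u_n\ne\es}\frac{c_{u_1}\cdots c_{u_n}}{\prod_gn_g!},\]
where $n_g$ is the number of the words $u_i$ that begin with $g$. Given $\e>0$, choose a finite non-empty $\Gamma_0$ such that the words beginning with a letter outside $\Gamma_0$ contribute at most $\e$ to $\sum c_u$. If $j$ of the $u_i$ begin with a letter of $\Gamma_0$, then the denominator is at least $\lceil j/|\Gamma_0|\rceil!$. There is a constant $C$ such that $\|y\|^j/\lceil j/|\Gamma_0|\rceil!\le C\e^j$ for all $j$. Therefore $\|y^n\|\le C(2\e)^n$ for all $n$. So $\ker\sigma$ is an ideal of quasinilpotent elements. As $A$ is semisimple, $\ker\sigma=\rad\B$.
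\end{proof}

In the sequel, a \emph{module} is a Banach space with a contractive unital left action of $\B$, and a \emph{morphism} is a bounded $\B$-linear map. Models are modules, and for them the two meanings of morphism agree.

\subsection{Narrow models}
A model is \emph{narrow} if there is a common bound for the number of Hilbert summands of its fibres. If $n$ is such a bound for $M$, then (F2), applied to each summand, gives
\begin{equation}\label{groth}
\sum_k\|z_k\|\le C_M\Big\|\sum_kz_k\otimes r_k\Big\|_{M\pt C(\Delta)},\qquad C_M=nC_0,
\end{equation}
for all finite sequences $(z_k)$ in $M$. The next result is the main reason for the choice of the bound in \eqref{damp}.

\begin{proposition}\label{narrow}
For all $m\ge0$ and $\e>0$ there are a narrow model $M$, a root vector $\mu$ of $M$, an integer $l$ and a constant $C$ with the following property. For every root vector $\xi$ of a model $N$ of depth at most $m$, there are a model $P$ with $P^{\le l-1}=M$ and a morphism $\iota:P\to N$ such that
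\[\iota\mu=\xi/\e,\qquad\|\iota\|\le C,\qquad\|\iota|_{P'}\|\le\eta,\quad\text{where }P'=\bigoplus_{|u|\ge l}P_u.\]
\end{proposition}

\begin{proof}
Choose $l\ge2$ so large that, with $d=l+m$ and $C=2\e^{-1}(20d)^m$, we have $2^{-l}C\le\eta$. Put $\delta=1/(20d)$. Let $L_u$ be the $\ell_\infty$-sum of the fibres $N_v$, over all pairs $(N,\xi)$ as in the statement and all words $v$ obtained from $u$ by deleting some (possibly no) letters. Then $L_u\subset L_{gu}$, and $\delta x_g$ maps $L_u$ into $L_{gu}$ with norm at most $1/d$. Let $f=(\xi)_{(N,\xi)}\in L_\es$.

For $|u|<l$ we define $F_u\subset L_u$ and $\Theta_u\in\LL(L_u)$ recursively, starting from $F_\es=\spn\{f\}$. The operator $\Theta_u$ is given by Lemma \ref{theta} for the subspace $F_u$, the set of letters of $u$, and the tolerance $1/d$. The space $F_{gu}$ is the range of
\[D_{g,u}=(g+\delta x_g)\Theta_u-\Theta_ug:L_u\to L_{gu}.\]
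We have $\|D_{g,u}\|\le5$ in all cases, and $\|D_{g,u}\|\le3/d$ if $g$ occurs in $u$. Let $M_u\subset L_u$ be the sum of the Hilbert coordinates on which $\Theta_u$ depends, and let $q_u:L_u\to M_u$ be the restriction. Since $\dim F_{gu}$ is at most twice the rank of $\Theta_u$, the number of these coordinates is bounded independently of $u$. The fibres $M_u$, $|u|<l$, and the operators $4q_{gu}D_{g,u}:M_u\to M_{gu}$, $|u|<l-1$, satisfy \eqref{damp}. They define a narrow model $M$. Put $\mu=q_\es f$.

Now fix $(N,\xi)$, and let $p$ denote restriction to the coordinates belonging to this pair. For $|u|<l$ put $P_u=M_u$. For $|u|\ge l$ let $P_u\subset pL_u$ be the sum of those $N_v$ for which $|v|\ge|u|-l$. Thus $P_u=0$ for $|u|>d$. The remaining maps $P_u\to P_{gu}$ are defined to be $4pD_{g,u}$ if $|u|=l-1$ and $4\delta x_g$ if $|u|\ge l$. Again \eqref{damp} holds, so $P$ is a model.

Let $s:pL_u\to N$ multiply each $N_v$ by $\delta^{-|v|}$. Then $s(g+\delta x_g)=\tau_gs$ and $\|s\|\le2^{|u|}\delta^{-m}$. With the convention that $\Theta_u$ is the identity for $|u|\ge l$, define
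\[\iota z=\e^{-1}4^{-|u|}sp\Theta_uz\qquad(z\in P_u).\]
Then $\|\iota|_{P_u}\|\le2^{-|u|}C$ and $\iota\mu=\xi/\e$. As $\Theta_{gu}$ is the identity on the range of $D_{g,u}$, for $z\in P_u$ we get
\[\iota\tau_gz=\e^{-1}4^{-|u|}sp(\Theta_ugz+D_{g,u}z)=\e^{-1}4^{-|u|}s(g+\delta x_g)p\Theta_uz=\tau_g\iota z.\]
Here $D_{g,u}=\delta x_g$ when $|u|\ge l$.
\end{proof}

\subsection{Well founded trees}
For an ordinal $\rho$, let $\T_\rho$ be the set of non-empty, finite, strictly decreasing sequences of ordinals below $\rho$, ordered by extension. It has no infinite chains, and $\T_\rho\subset\T_{\rho'}$ for $\rho\le\rho'$. We denote the length of $t$ by $|t|$ and its immediate predecessor by $t^-$.

\begin{lemma}\label{index}
Let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces with dense union in a Banach space $E$. Let $W$ be a Banach space of density at most $\theta\ge\aleph_0$, and let $\mathcal S$ be a bounded set of operators, each from some $E_n$ to $W$. Suppose that for every $\rho<\theta^+$ there are $S_t:E_{|t|}\to W$ in $\mathcal S$, $t\in\T_\rho$, such that $S_t$ extends $S_{t^-}$ whenever $|t|>1$. Then there are a bounded operator $Q:E\to W$ and operators $S_n:E_n\to W$ in $\mathcal S$ with $S_ne\to Qe$ for all $e\in\bigcup_nE_n$.
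\end{lemma}

\begin{proof}
For each $n$ partition $\LL(E_n,W)$ into at most $\theta$ sets of diameter at most $2^{-n}$. To each of the operators $S_t$ assign the finite sequence of the parts containing its restrictions to $E_1,\dots,E_{|t|}$. These sequences form a tree of cardinality at most $\theta$, into which every $\T_\rho$, $\rho<\theta^+$, maps in a strictly increasing way. A well founded tree of this cardinality has rank below $\theta^+$, so there is an infinite branch. It provides operators $S_n$ whose restrictions to each $E_j$ form a Cauchy sequence.
\end{proof}

Let $\T$ be a well founded tree, possibly with many roots. Suppose that we are given Banach spaces $O_t$, $t\in\T$, and contractions $O_{t^-}\to O_t$. Their \emph{amalgam} is the quotient of $(\bigoplus_tO_t)_1$ by the closed span of the differences between the vectors of $O_{t^-}$ and their images in $O_t$.

\begin{lemma}\label{amalgam}
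Let $O$ be such an amalgam, and suppose that each map $O_{t^-}\to O_t$ has a contractive left inverse. Let $(z_n)$ be the image in $O$ of a bounded sequence of finitely supported vectors, and let $\e>0$. After passing to a subsequence, there are a finite downwards closed set $S\subset\T$ and $h\in B_{O^*}$ such that
\[(-1)^n\operatorname{Re}h(z_n)\ge\dist(z_n,O_S)-2\e\quad\text{for all }n,\]
where $O_S$ is the image of $(\bigoplus_{t\in S}O_t)_1$. Moreover, $O_S$ is a metric quotient of this finite sum.
\end{lemma}

\begin{proof}
Add a common root carrying the space $0$; the set $S$ will contain it. Using the left inverses, send each $O_t$ to the space at the last member of $S$ below or equal to $t$. This defines a contractive projection of $O$ onto $O_S$, and proves the last assertion.

Let $(z_{n,t})_t$ be the given representative of $z_n$, and consider the measure $\mu_n=\sum_t\|z_{n,t}\|\delta_t$. These measures live on a countable downwards closed subtree. As in \cite{MPZ}, it is a compact metrizable space in which the cones $\{s:s\ge t\}$ are clopen: identify each node $t$ with the indicator function of $\{s:s\le t\}$. So we may assume that $\mu_n$ converges weak$^*$ to a measure $\mu$. Choose $S$ whose complement has $\mu$-measure less than $\e$. This complement is a disjoint union of cones, and $O/O_S$ is an $\ell_1$-sum with one summand for each maximal cone of $\T\setminus S$. The component of $z_n$ at a cone $C$ has norm at most $\mu_n(C)$, and $\mu_n(C)\to\mu(C)$. Pass to a subsequence so that the finitely many cones charged by $\mu_1,\dots,\mu_{n-1}$ have total $\mu_n$-measure less than $\e$. On the cones first charged by $\mu_n$, let $h$ norm the components of $(-1)^nz_n$.
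\end{proof}

\section{The spaces $X_A$}

The space is built by attaching amalgams of modules one after another. We first list the modules that are used.

\begin{definition}
A \emph{pattern} consists of a module $Z$ and increasing sequences of closed submodules $Y_n\subset Z_n$, with $\bigcup_nZ_n$ dense in $Z$, such that:
\begin{itemize}
\item[(P1)] As a Banach space, $Z$ is an $\ell_1$-sum of subspaces $Z^u$, and $Z_n$, $Y_n$ are the $\ell_1$-sums of their intersections $Z_n^u$, $Y_n^u$ with these subspaces. Each $Z_n^u$ is reflexive, and is finite dimensional if $A$ is RFD.
\item[(P2)] There are contractive linear projections of $Z_{n+1}^u$ onto $Z_n^u$ that map $Y_{n+1}^u$ into $Y_n^u$.
\item[(P3)] $B_{Z_n}$ is the closed convex hull of the images of root vectors under contractive morphisms from models to $Z_n$.
\end{itemize}
We denote the closure of $\bigcup_nY_n$ by $Y$.
\end{definition}

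We need four kinds of patterns.

\smallskip
\noindent(a) \emph{Free patterns.} Here $Z=Z_n=N$ is a model and $Y_n=0$. Property (P3) holds because the vectors of $B_{N_v}$ are root vectors of $N^v$.

\smallskip
\noindent(b) \emph{Approximation patterns.} Here $Z=Z_n=P$ and $Y_n=P'$, as in Proposition \ref{narrow}. We fix once and for all the objects $M,\mu,l,C$ for each $(m,\e)$, and $P,\iota$ for each $(m,\e,N,\xi)$.

\smallskip
\noindent(c) \emph{Truncation patterns.} Given models $N_k$ of depth at most $m_k$, $k\in\N$, put
\[Z_n=\bigoplus_{k\le n}\bigoplus_{m=0}^{m_k}N_k^{\le m},\qquad\|(z_{k,m})\|=\sum_u\max_m\sum_k\|(z_{k,m})_u\|,\]
and let $Z$ be the completion of $\bigcup_nZ_n$. A vector of $B_{Z_n^v}$ is a convex combination of vectors having, for each $m$, at most one non-zero entry $z_{k(m),m}$, of norm at most one. Such a vector is a root vector of the join of the models $(N_{k(m)}^{\le m})^v$, which is isometrically a submodule of $Z_n$. This proves (P3), and also that $\B$ acts contractively. Define morphisms $i_k:N_k\to Z$ by placing $z^{\le m}$ at position $(k,m)$ for every $m\le m_k$, and put $Y_n=\sum_{k\le n}i_k(N_k)$. For vectors of $Y_n$ the maximum in the norm is attained at $m=|u|$. Hence $Y$ is isometric to $(\bigoplus_kN_k)_1$. Reading off the entries $(z_{k,|u|})_u$ gives a contractive linear projection of $Z$ onto $Y$ that maps $Z_n$ onto $Y_n$. Such a projection clearly exists in case (b) too.

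\smallskip
\noindent(d) \emph{Rademacher patterns.} Given a narrow model $M$, put
\[Z=M\pt C(\Delta),\qquad Z_n=M\otimes C_n(\Delta),\qquad Y_n=M\otimes\spn\{r_1,\dots,r_n\},\]
where $C_n(\Delta)$ consists of the functions of the first $n$ coordinates. Conditional expectations give (P2), and elementary tensors give (P3).

\subsection{The recursion}
Let $\lambda$ be a strong limit cardinal of countable cofinality, larger than the continuum, the number of models and the cardinality of each model. Put $\kappa=2^\lambda$. Then
\[\lambda^{\aleph_0}=\kappa=\kappa^\lambda\quad\text{and}\quad\operatorname{cf}\kappa>\lambda.\]
We define an increasing chain of modules $X_\beta$, $\beta<\kappa$, with $X_0=0$, taking the completion of the union at limit ordinals. At stage $\beta$ we choose a pattern and a morphism $a_\beta:Y\to X_\beta$ of norm at most $\eta$. We use the one point tree $\T_1$ in cases (a) and (b), and the tree $\T_{\beta+1}$ in cases (c) and (d). Let $G_\beta$ be the amalgam of the modules $Z_{|t|}$ along this tree, with the inclusions as connecting maps. Let $G_\beta^0$ be the closed span of the copies of the $Y_{|t|}$. The inclusions $Z_{|t|}\subset Z$ induce a contractive morphism $\pi:G_\beta\to Z$, which maps $G_\beta^0$ into $Y$. Define
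\begin{equation}\label{pushout}
X_{\beta+1}=(X_\beta\oplus_1G_\beta)\big/\{(a_\beta\pi z,-z):z\in G_\beta^0\}.
\end{equation}
This module contains $X_\beta$ isometrically. We denote by $j_{\beta,t}:Z_{|t|}\to X_{\beta+1}$ the natural contractive morphisms, omitting $t$ when the tree has one point. Their ranges are the \emph{pieces} of stage $\beta$. Note that $j_{\beta,t}$ extends $j_{\beta,t^-}$ and agrees with $a_\beta$ on $Y_{|t|}$.

A morphism from a model into $X_\beta$ is \emph{finite} if its range lies in the closed span of finitely many pieces of stages below $\beta$. Such a choice of pieces is part of the data, and the set of their stages is the \emph{support} of the morphism. At each stage we perform a \emph{task} of one of the following four kinds.

\smallskip
\noindent(a) Given a model $N$, attach its free pattern. Then $X_{\beta+1}=X_\beta\oplus_1N$, and we call $\beta$ a \emph{free stage} for $N$.

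\smallskip
\noindent(b) Given $m,\e,N,\xi$ as in Proposition \ref{narrow} and a finite contractive morphism $\varphi:N\to X_\beta$, attach the approximation pattern by $a_\beta=\varphi\iota|_{P'}$.

\smallskip
\noindent(c) Given models $N_k$ of depth at most $m_k$ and finite contractive morphisms $\varphi_k:N_k\to X_\beta$, attach the truncation pattern by $a_\beta i_k=\eta\varphi_k$.

\smallskip
\noindent(d) Let $M$ be a narrow model. A \emph{probe} on $M$ with \emph{node} $\nu$ is a morphism $j_\nu+\varphi$, where $\nu$ is a free stage for $M$ and $\varphi:M\to X_\nu$ is a finite morphism of norm at most $1/4$. A \emph{trap} consists of probes $\chi_{k,i}$ on $M$ and pairwise disjoint countable sets $F_{k,i}\subset\beta$, for $k\in\N$ and $i<\lambda$, such that $F_{k,i}$ contains the node of $\chi_{k,i}$ and lies entirely below every $F_{k+1,i'}$. Given a trap, choose $b:\N\to\lambda$ so that
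\begin{equation}\label{ad}
\parbox{0.8\textwidth}{for every earlier stage $\alpha$ of kind (d), the set $U_\alpha$ meets only finitely many of the sets $F_{k,b(k)}$.}
\end{equation}
Put $U_\beta=\bigcup_kF_{k,b(k)}$, and attach the Rademacher pattern of $M$ by
\[a_\beta(z\otimes r_k)=c_M\chi_{k,b(k)}z,\qquad c_M=\eta/(2C_M).\]
By \eqref{groth}, $\|a_\beta\|\le\eta$. We call $\beta$ a \emph{mark}. Its probes are the $\chi_{k,b(k)}$, and its nodes are their nodes, which form an increasing sequence.

\smallskip
To see that \eqref{ad} can be achieved, code finite sequences in $\lambda$ by elements of $\lambda$. This gives $\lambda^{\aleph_0}=\kappa$ functions $b$ whose graphs have pairwise finite intersections. A countable set $U_\alpha$ meets only countably many $F_{k,i}$, so it excludes at most $2^{\aleph_0}$ of these functions. There are fewer than $\kappa$ earlier stages, so some function remains.

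By induction, $X_\beta$ has density at most $\lambda+|\beta|<\kappa$. As $\kappa^\lambda=\kappa$, the tasks available at any stage can be listed in a sequence of length $\kappa$. Fix a map $\kappa\to\kappa\times\kappa$ that takes every value $\kappa$ times. If its value at $\beta$ is $(\gamma,i)$ with $\gamma\le\beta$, we perform at stage $\beta$ the $i$-th task available at stage $\gamma$. Otherwise we perform any task of kind (a).

\begin{definition}
We set $X_A=\bigcup_{\beta<\kappa}X_\beta$, and abbreviate it to $X$.
\end{definition}

Since $\operatorname{cf}\kappa>\lambda$, the space $X$ is complete and each of its subsets of cardinality at most $\lambda$ lies in some $X_\beta$. In particular, every task whose data come from $X$ is performed at $\kappa$ many stages.

\subsection{Basic properties}
Each stage $\beta$ refers to a countable set of earlier stages, namely the supports of the morphisms $\varphi$ or $\varphi_k$ occurring in $a_\beta$ and, if $\beta$ is a mark, its nodes. A set $D\subset\kappa$ is \emph{closed} if it contains all the stages to which its members refer. Every countable set is contained in a countable closed set. Let $X(D)$ be the closed span of the pieces of the stages in $D$. Each vector of $X$ lies in $X(D)$ for some countable closed $D$.

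\begin{remark}\label{extend}
Let $D$ be closed and $\beta\in D$. Since $a_\beta$ takes its values in $X(D\cap\beta)$, formula \eqref{pushout} describes $X(D\cap(\beta+1))$ isometrically in terms of $X(D\cap\beta)$. By induction, an operator $R$ on $X(D)$ is the same thing as a bounded family of operators $R_\beta$ on $G_\beta$, $\beta\in D$, such that $R_\beta=Ra_\beta\pi$ on $G_\beta^0$. Moreover, $\|R\|=\sup_\beta\|R_\beta\|$. In particular, the natural map $(\bigoplus_\beta G_\beta)_1\to X$ is a metric quotient map.
\end{remark}

An \emph{atom} of depth at most $m$ is a vector $\varphi\xi\in X$, where $\xi$ is a root vector of a model of depth at most $m$ and $\varphi$ is a finite contractive morphism. By (P3) and Remark \ref{extend}, $B_X$ is the closed convex hull of the atoms.

\begin{remark}\label{approx}
Let $\varphi\xi$ be an atom of depth at most $m$, let $\e>0$, and let $\beta$ be a stage at which the corresponding task (b) is performed. The morphism $\varphi\iota-j_\beta$ vanishes on $P'$. It therefore induces a finite morphism $\psi:M\to X$ with $\|\psi\|\le C+1$. Viewing $M$ as a linear subspace of $P$, we have
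\[\|\psi z-\varphi\iota z\|\le\|z\|\quad(z\in M),\qquad\text{and so}\qquad\|\varphi\xi-\e\psi\mu\|\le\e.\]
Recall that $M$, $\mu$ and $C$ depend only on $(m,\e)$, and that $\iota$ does not depend on $\varphi$.
\end{remark}

\begin{proposition}\label{schur}
The space $X$ does not contain $c_0$. If $A$ is RFD, then $X$ has the Schur property.
\end{proposition}

\begin{proof}
We claim that every weakly Cauchy sequence $(x_n)$ in $B_X$ has a subsequence lying within $1/8$ of a weakly compact set, which is norm compact if $A$ is RFD.

After a perturbation tending to zero, we may assume that $x_n$ is the image of a vector $w_n\in(\bigoplus_\beta G_\beta)_1$ which is a finite sum of vectors from the spaces $Z_{|t|}^u$, the sum of whose norms is at most $2$. Let $z_n$ be the image of $w_n$ in $O=(\bigoplus_\beta G_\beta/G_\beta^0)_1$. By (P1), $O$ is an amalgam of the spaces $Z_{|t|}^u/Y_{|t|}^u$ over a well founded tree with nodes $(\beta,u,t)$. By (P2), Lemma \ref{amalgam} applies. We use it with $\e=\eta/3$, and obtain $S$ and $h=(h_\beta)$.

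Define $f\in X^*$ with $\|f\|\le2$ recursively, using Remark \ref{extend}. On $G_\beta$ it is the sum of $h_\beta$ and a Hahn--Banach extension of $fa_\beta\pi|_{G_\beta^0}$. This extension has norm at most $2\eta$, so $|f(x_n)-h(z_n)|\le4\eta$. Since $f(x_n)$ converges, $\dist(z_n,O_S)<5\eta$ for infinitely many $n$. For these $n$ write $w_n=s_n+y_n+e_n$, where $s_n$ comes from the ball of radius $3$ of the finite $\ell_1$-sum of the spaces $Z_{|t|}^u$ indexed by $S$, $y_n\in\bigoplus_\beta G_\beta^0$, and $\|e_n\|\le5\eta$. Then $\|y_n\|\le6$, so the image of $y_n$ in $X$ has norm at most $6\eta$. As $11\eta<1/8$, the claim follows from (P1).

If $X$ contained $c_0$, James' theorem would give a weakly Cauchy sequence $(x_n)$ in $B_X$ and functionals $f_i$ of norm at most $2$, with $f_i(x_n)=1$ for $i\le n$ and $f_i(x_n)=0$ for $i>n$. By the claim, a subsequence lies within $1/8$ of a sequence converging weakly to some $x$. Then $|f_i(x)-1|\le1/4$ for all $i$. But $x$ is within $1/8$ of the closed convex hull of the $x_n$, so $\limsup_i|f_i(x)|\le1/4$. This is a contradiction.

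Finally, let $A$ be RFD and suppose that $(x_n)$ is normalized and weakly null. A subsequence lies within $1/8$ of a norm convergent sequence, whose limit then has norm at most $1/8$. This contradicts $\|x_n\|=1$.
\end{proof}

\section{Operators on the spaces $X_A$}

We proceed in two steps. We first show that each operator agrees with an element of $\B$ modulo some $X_\gamma$. We then show that operators with range in some $X_\gamma$ are weakly compact.

\begin{lemma}\label{probe}
Let $T\in\LL(X)$, let $M$ be a narrow model, $\mu\in B_M$ and $\e>0$. There is $\gamma<\kappa$ such that
\[\dist\big(T\chi\mu,\ \chi(M)+X_\gamma\big)\le\e\]
for every probe $\chi$ on $M$ whose node is at least $\gamma$.
\end{lemma}

\begin{proof}
Assume that this fails. Then for each $\gamma$ there are a probe $\chi=j_\nu+\varphi$ with $\nu\ge\gamma$ and a functional $f\in B_{X^*}$ that vanishes on $\chi(M)+X_\gamma$ and satisfies $|f(T\chi\mu)|>\e$. Choose a countable closed set $C$ that contains $\nu$ and the support of $\varphi$, with $T\chi\mu\in X(C)$, and put $F=C\setminus\gamma$. Repeat this for all $(k,i)\in\N\times\lambda$ in lexicographic order, each time taking $\gamma$ above all the sets chosen before. We obtain a trap. Let $\alpha\ge\omega_1$ be a mark at which it is used. Denote the objects selected there by $\gamma_k,\chi_k,\nu_k,f_k,C_k,F_k$. Thus $\nu_k\in F_k\subset[\gamma_k,\gamma_{k+1})$ and $U_\alpha=\bigcup_kF_k$. Put $\delta=\sup_k\gamma_k$, and let $V$ be the space from (F3).

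\smallskip
\noindent\emph{Claim.} For every countable closed set $D\supset\{\alpha\}\cup\bigcup_kC_k$ there is $R:X(D)\to V$ with $\|R\|\le2$ such that the vectors $RT\chi_k\mu$, $k\in\N$, are $\e$-separated.

\smallskip
Call a mark in $D$ \emph{high} if the supremum of its nodes is at least $\delta$. A high mark $\alpha'\ne\alpha$ has only finitely many nodes in $U_\alpha$. For $\alpha'>\alpha$ this is immediate from \eqref{ad}. For $\alpha'<\alpha$, condition \eqref{ad} shows that these nodes lie in finitely many $F_k$, so they are bounded below $\delta$. Also by \eqref{ad}, any two marks have only finitely many common nodes. As $D$ is countable, we can let each high mark \emph{own} all but finitely many of its nodes, in such a way that no node has two owners, $\alpha$ owns all the $\nu_k$, and no other member of $U_\alpha$ is owned.

We define $R$ stage by stage on increasing closed subsets of $D$, using Remark \ref{extend}. We maintain that $\|R\|\le2$ and that $R$ maps each piece into some $V_n$. The \emph{standard step} at a stage $\beta$ is the following.
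\begin{itemize}
\item If $\beta$ is an owned node and $j_\beta+\varphi$ is the corresponding probe of its owner, put $R_\beta=-R\varphi$. Then $R$ vanishes on the range of this probe. At every other free stage put $R_\beta=0$.
\item If $\beta$ is of kind (b) or (c), put $R_\beta=Ra_\beta\Pi\pi$, where $\Pi:Z\to Y$ is the contractive projection with $\Pi(Z_n)=Y_n$.
\item If $\beta$ is a mark and $Ra_\beta$ takes its values in some $V_n$, extend $Ra_\beta$ to an operator $Z\to V_n$ of norm at most $2\eta C_1$, and compose it with $\pi$.
\end{itemize}
In each case $\|R_\beta\|\le1$. Each new piece is mapped into some $V_n$, because the morphisms involved are finite. If all values of $R$ so far lie in one space $V_n$, then the step is possible and can be made with values in the same space.

Start with $R=0$ on $X(D\cap\gamma_1)$, which agrees with the standard steps. Suppose that $R$ has been defined on $X(D\cap\gamma_k)$, with values in $V_{n_k}$. The set $(D\cap\gamma_k)\cup F_k$ is closed. The only owned node in $F_k$ is $\nu_k$, and the support of its probe lies in $C_k$. So standard steps along $F_k$, in increasing order, extend $R$ to an operator $R'$ on $X((D\cap\gamma_k)\cup F_k)$ with values in $V_{n_k}$. Choose a unit vector $v_k\in V_{n_k+1}$ at distance one from $V_{n_k}$, and on this space put
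\[Rx=R'x+f_k(x)v_k.\]
As $f_k$ vanishes on $X_{\gamma_k}$, this extends the previous definition. The new operators $R_\beta$ have norm at most $2$, so $\|R\|\le2$. As $f_k\chi_k=0$, we still have $R\chi_k=0$. Now extend $R$ to $X(D\cap\gamma_{k+1})$ by standard steps at the remaining stages, in increasing order, and put $n_{k+1}=n_k+1$. The vector $RT\chi_k\mu$ lies in $V_{n_{k+1}}$, at distance greater than $\e$ from $V_{n_k}$. This gives the required separation.

We have now defined $R$ on $X(D\cap\delta)$, and we continue along $D\setminus\delta$ by standard steps. It remains to check that these are possible at a mark $\beta$. If $\beta$ is not high, then the range of $a_\beta$ lies in some $X(D\cap\gamma_k)$, which $R$ maps into $V_{n_k}$. If $\beta$ is high, then $R$ annihilates all but finitely many of its probes, and maps the range of each of the others into some $V_n$. The claim is proved.

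\smallskip
Let $\mathcal S$ be the set of all operators $S:C_n(\Delta)\to V$, $n\in\N$, such that $\|S\|\le2\|T\|$ and $Sr_1,\dots,Sr_n$ are $c_M\e$-separated. Fix $\rho<\omega_1$. Since $\T_\rho$ is countable, we may choose $D$ in the claim so that $X(D)$ contains $Tj_{\alpha,t}(\mu\otimes e)$ for all $t\in\T_\rho$ and $e\in C_{|t|}(\Delta)$. The operators
\[S_te=RTj_{\alpha,t}(\mu\otimes e)\]
satisfy $S_tr_k=c_MRT\chi_k\mu$ for $k\le|t|$, so they belong to $\mathcal S$. Lemma \ref{index}, with $\theta=\aleph_0$, gives a bounded operator $Q:C(\Delta)\to V$ for which the vectors $Qr_k$ are $c_M\e$-separated. But $V$ has the Schur property, so $Q$ is compact by (F1). This contradiction completes the proof.
\end{proof}

\begin{proposition}\label{large}
For every $T\in\LL(X)$ there are $y\in\B$ with $\|y\|\le\|T\|$ and $\gamma<\kappa$ such that $(T-y)(X)\subset X_\gamma$.
\end{proposition}

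\begin{proof}
Since $\operatorname{cf}\kappa>\lambda$, one ordinal $\gamma$ satisfies Lemma \ref{probe} for all $M$, $\mu$ and $\e$. Let $q:X\to X/X_\gamma$ be the quotient map. If $\nu\ge\gamma$ is a free stage for a model $N$, then
\begin{equation}\label{split}
q(X_{\nu+1})=q(X_\nu)\oplus_1N.
\end{equation}
Hence, for every probe $\chi$ on $M$ with node at least $\gamma$, the space $q\chi(M)$ is closed and contains $qT\chi(M)$.

Let first $M$ be narrow, and let $\nu\ge\gamma$ be a free stage for $M$. Taking $\chi=j_\nu$, we get $y_\nu\in\LL(M)$ with $qTj_\nu=qj_\nu y_\nu$ and $\|y_\nu\|\le\|T\|$. Let $\varphi:M\to X$ be a finite morphism of norm at most $1/4$. For all large $\nu$ the map $j_\nu+\varphi$ is a probe and $T\varphi(M)\subset X_\nu$. For $z\in M$ there is then $z'\in M$ with
\[qj_\nu y_\nu z+qT\varphi z=qj_\nu z'+q\varphi z'.\]
By \eqref{split}, $z'=y_\nu z$, and so $qT\varphi=q\varphi y_\nu$ for all large $\nu$. Applying this to $\varphi=j_{\nu'}/4$ shows that $y_{\nu'}=y_\nu$ for all large $\nu$. Thus $y_\nu$ does not depend on $\nu$, and we denote it by $y_M$. By scaling, $qT\varphi=q\varphi y_M$ for every finite morphism $\varphi:M\to X$.

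Now let $\xi$ be a root vector of an arbitrary model $N$, and let $\e>0$. In the notation of Remark \ref{approx}, put $z_\e=\e\iota y_M\mu\in N$. For every finite contractive morphism $\varphi:N\to X$, that remark and the equality $qT\psi\mu=q\psi y_M\mu$ give
\[\|qT\varphi\xi-q\varphi z_\e\|\le2\e\|T\|.\]
Taking $\varphi=j_\nu$, where $\nu\ge\gamma$ is a free stage for $N$, we see that $z_\e$ has a limit $z$ as $\e\to0$. Then $qT\varphi\xi=q\varphi z$ for all $\varphi$. The same conclusion holds for $\xi\in N_v$, by considering $N^v$. Since $qj_\nu$ is an isometry, the assignment $\xi\mapsto z$ extends to an operator $y_N\in\LL(N)$ of norm at most $\|T\|$. It satisfies
\begin{equation}\label{natural}
qT\varphi=q\varphi y_N\quad\text{for every finite morphism }\varphi:N\to X.
\end{equation}

If $h:N\to N'$ is a morphism of models and $\nu\ge\gamma$ is a free stage for $N'$, then \eqref{natural} gives $qj_\nu y_{N'}h=qTj_\nu h=qj_\nu hy_N$. Hence $y=(y_N)$ belongs to $\B$. By \eqref{natural}, $q(T-y)$ vanishes on all atoms, and therefore on $X$.
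\end{proof}

\begin{proposition}\label{small}
Every $S\in\LL(X)$ with range in some $X_\gamma$, $\gamma<\kappa$, is weakly compact.
\end{proposition}

\begin{proof}
Put $\theta=\lambda+|\gamma|$. Then $X_\gamma$ has density at most $\theta$, and $\theta^+\le\kappa$.

\smallskip
\emph{Step 1.} Let $M$ be narrow, let $\mu\in B_M$, and let $\varphi_k:M\to X$, $k\in\N$, be finite contractive morphisms. We show that $\{S\varphi_k\mu:k\in\N\}$ is relatively weakly compact.

Take an increasing sequence of length $\theta^+$ of free stages $\nu$ for $M$, all above the supports of the $\varphi_k$. There is $w\in X_\gamma$ each of whose neighbourhoods contains $Sj_\nu\mu$ for $\theta^+$ of these stages. For $k=1,2,\dots$ choose among them distinct stages $\nu_{k,i}$, $i<\lambda$, above those chosen for smaller $k$, with $\|Sj_{\nu_{k,i}}\mu-w\|\le2^{-k}$. The probes $j_{\nu_{k,i}}+\varphi_k/4$ and the sets $\{\nu_{k,i}\}$ form a trap, which is used at arbitrarily large marks $\alpha$. For each such $\alpha$, the operators $S_te=Sj_{\alpha,t}(\mu\otimes e)$ have norm at most $\|S\|$ and satisfy
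\[\big\|S_tr_k-c_M(w+S\varphi_k\mu/4)\big\|\le c_M2^{-k}\qquad(k\le|t|).\]
Lemma \ref{index} gives $Q:C(\Delta)\to X_\gamma$ satisfying the same inequalities for all $k$. By Proposition \ref{schur} and (F1), $Q$ is weakly compact, and the assertion follows.

\smallskip
\emph{Step 2.} Let $K_m$ be the closure of the image under $S$ of the set of atoms of depth at most $m$. By Step 1, for fixed $M,\mu,C$ the set of all $S\psi\mu$, with $\psi$ finite and $\|\psi\|\le C+1$, is relatively weakly compact. By Remark \ref{approx}, for every $\e>0$ the set $K_m$ lies within $\e\|S\|$ of a weakly compact set. So $K_m$ is relatively weakly compact.

\smallskip
\emph{Step 3.} Let $x_k=\varphi_k\xi_k$ be any sequence of atoms, coming from models $N_k$ of depth at most $m_k$. Let $E$ be the $c_0$-sum, over $m\ge0$, of the spaces $\ell_1(\{k:m_k\ge m\})$, with unit vectors $e_{k,m}$. Let $\Pi_l$ be the projection onto the summands with $m\le l$. Put $E_n=\spn\{e_{k,m}:k\le n\}$ and $e_k=\sum_{m\le m_k}e_{k,m}$. Define a contraction $J$ from $E$ to the truncation pattern of $(N_k)$ by letting $Je_{k,m}$ be $\xi_k$ placed at position $(k,m)$.

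The task (c) for $(\varphi_k)$ is performed at arbitrarily large stages $\beta$. For each of them and for $k\le|t|$, we have $j_{\beta,t}Je_k=\eta x_k$. Moreover, $j_{\beta,t}J\Pi_le_k$ is an atom of depth at most $l$, since $J\Pi_le_k$ is the image of $\xi_k$ under a contractive morphism defined on $N_k^{\le l}$. Apply Lemma \ref{index} to the operators $Sj_{\beta,t}J|_{E_{|t|}}$. We obtain $Q:E\to X_\gamma$ such that
\[Qe_k=\eta Sx_k\quad\text{and}\quad Q\Pi_le_k\in K_l\qquad\text{for all }k,l.\]
We have $\|Q-Q\Pi_l\|\to0$. Otherwise $Q$ would be non-compact on a copy of $c_0$ spanned by successive blocks, contrary to Proposition \ref{schur} and (F1). As $\|e_k\|=1$, Step 2 shows that $\{Sx_k:k\in\N\}$ is relatively weakly compact.

Thus $S$ maps the set of all atoms to a relatively weakly compact set. Since $B_X$ is the closed convex hull of the atoms, Krein's theorem finishes the proof.
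\end{proof}

Combining the last two propositions, we obtain the main result of this section.

\begin{theorem}\label{operators}
For every $T\in\LL(X)$ there is a unique $y\in\B$ such that $T-y$ is weakly compact. Moreover, $\|y\|\le\|T\|$.
\end{theorem}

\begin{proof}
Only uniqueness remains. Let $y\ne0$, and choose a vector $z$ of a model $N$ with $\|yz\|=1$. For an increasing sequence $(\nu_k)$ of free stages for $N$, the vectors $yj_{\nu_k}z=j_{\nu_k}yz$ are isometrically equivalent to the basis of $\ell_1$. So $y$ is not weakly compact on $X$.
\end{proof}

\section{The Calkin algebras of the spaces $X_A$}

\begin{proof}[Proof of Theorem \ref{B}]
The action of $\B$ on $X$ is a contractive unital homomorphism into $\LL(X)$. By Theorem \ref{operators}, $\|y\|_\B\le\|y+W\|$ for all $y\in\B$ and $W\in\WW(X)$. Hence the action is isometric, $\LL(X)=\B\oplus\WW(X)$, and $y\mapsto y+\WW(X)$ is an isometric algebra isomorphism of $\B$ onto the weak Calkin algebra. By Proposition \ref{algebra}, $\B/\rad\B$ is isomorphic to $A$. If $A$ is RFD, then $X$ has the Schur property by Proposition \ref{schur}, so $\WW(X)=\KK(X)$.
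\end{proof}

We write $\Phi:\LL(X)\to A$ for the norm-one homomorphism given by $\Phi(y+W)=\sigma(y)$.

\begin{remark}
Since $\|\tau_g\|\le21$, each $a\in A$ equals $\Phi(T)$ for some $T$ with $\|T\|\le42\|a\|$. So the isomorphism constant does not depend on $A$. The radical of $\B$ is never zero, as it contains $\tau_0=x_0$.
\end{remark}

\section{Some consequences}

\begin{proof}[Proof of Theorem \ref{A}]
The algebra $A=C(K)$ is RFD. Let $X=X_A$. By Theorem \ref{B}, $\ker\Phi$ is the preimage in $\LL(X)$ of $\rad\Cal(X)$, which is the ideal of inessential operators. This proves (i). An element of a Banach algebra is invertible if and only if it is invertible modulo the radical. Hence $T$ is Fredholm if and only if $\Phi(T)$ has no zeros, which gives (ii).

Let $\mathcal M$ be a maximal ideal of $\LL(X)$. It is non-zero, so it contains the finite rank operators, and therefore it contains no Fredholm operator. If $\ker\Phi$ were not contained in $\mathcal M$, we could write $I=S+U$ with $S\in\mathcal M$ and $\Phi(U)=0$. Then $S$ would be Fredholm, which is impossible. So the maximal ideals of $\LL(X)$ are exactly the preimages under $\Phi$ of the maximal ideals of $C(K)$. This correspondence preserves intersections and inclusions. It is thus a homeomorphism for the hull-kernel topologies, and (iii) follows.
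\end{proof}

The same argument applies to every unital RFD $C^*$-algebra, for example to arbitrary products of matrix algebras and to the full $C^*$-algebras of free groups of any rank. Finite dimensionality of the representations was used only to obtain the Schur property.

\begin{qst}
Is every unital $C^*$-algebra, and in particular $\LL(\ell_2)$, isomorphic to $\Cal(X)/\rad\Cal(X)$ for some Banach space $X$?
\end{qst}

Lemma \ref{theta} and Proposition \ref{algebra} rely on the involution, so our method does not cover other function algebras.

\begin{qst}
Is every commutative semisimple unital Banach algebra isomorphic to $\Cal(X)/\rad\Cal(X)$ for some Banach space $X$?
\end{qst}

\begin{thebibliography}{MPZ}

\bibitem[AA]{AA} A. Acuaviva and P. Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388.

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Springer, 2006.

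\bibitem[AH]{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem[Ar]{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem[B]{B} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

\bibitem[BD]{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem[BP]{BP} J. Bourgain and G. Pisier, \emph{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. 14 (1983), 109--123.

\bibitem[CG]{CG} A. L. S. Corner and R. G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) 50 (1985), 447--479.

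\bibitem[DJT]{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem[HK]{HK} B. Horv\'ath and T. Kania, \emph{Unital Banach algebras not isomorphic to Calkin algebras of separable Banach spaces}, arXiv:2101.09950.

\bibitem[Kl]{Kl} D. Kleinecke, \emph{Almost-finite, compact, and inessential operators}, Proc. Amer. Math. Soc. 14 (1963), 863--868.

\bibitem[K]{K} P. Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem[KSS]{KSS} P. Koszmider, S. Shelah and M. \'Swi\c{e}tek, \emph{There is no bound on sizes of indecomposable Banach spaces}, Adv. Math. 323 (2018), 745--783.

\bibitem[LS]{LS} R. Liu and J. Shen, \emph{Inverse-limit detection envelopes as Calkin algebras}, arXiv:2609.32330.

\bibitem[L]{L} J. L\'opez-Abad, \emph{A Bourgain--Pisier construction for general Banach spaces}, J. Funct. Anal. 265 (2013), 1423--1441.

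\bibitem[M]{M} P. Motakis, \emph{Separable spaces of continuous functions as Calkin algebras}, J. Amer. Math. Soc. 37 (2024), 1--37.

\bibitem[MPZ]{MPZ} P. Motakis, D. Puglisi and D. Zisimopoulou, \emph{A hierarchy of Banach spaces with $C(K)$ Calkin algebras}, Indiana Univ. Math. J. 65 (2016), 39--67.

\bibitem[P]{P} G. Plebanek, \emph{A construction of a Banach space $C(K)$ with few operators}, Topology Appl. 143 (2004), 217--239.

\end{thebibliography}

\end{document}
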